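\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pen}{pen}

\title{The Maximum Score Estimator In Growing Dimensions:\\
A Proof By Counting Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee, Banerjee and Ritov found the $\ell_2$ rate of convergence of
Manski's maximum score estimator when the number of covariates $p$ grows with
the sample size $n$. We give a short proof of their theorem that uses no
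empirical process theory. If a direction far from the truth has a high score,
then by convexity a vertex of its cell is also far and has the same score.
A vertex depends on at most $p$ observations, so Markov's inequality and a
union bound finish the argument. No assumption is added, every maximizer is
covered, and the constants are explicit. The same inequality handles the
penalized estimator for $p\gg n$, where it attains the minimax rate with no
logarithmic loss.
\end{abstract}

\section{Introduction}

The binary choice model of Manski \cite{M75,M85} describes i.i.d.\ pairs
$(X_i,Y_i)\in\R^p\times\{-1,1\}$, $1\le i\le n$, generated by
\[
Y_i=\sgn(X_i^\top\beta^0+\epsilon_i),\qquad
\operatorname{med}(\epsilon_i\mid X_i)=0,\qquad \|\beta^0\|=1 .
\]
Here $\|\cdot\|$ is the Euclidean norm, and $\sgn(z)$ is $1$ for $z\ge0$ and
$-1$ for $z<0$. A maximum score estimator $\hat\beta_n$ is any maximizer, over
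the unit sphere, of
\[
S_n(\beta)=\frac1n\sum_{i=1}^nY_i\sgn(X_i^\top\beta).
\]
For fixed $p$, Manski \cite{M85} showed that it is consistent, and Kim and
Pollard \cite{KP} obtained its $n^{1/3}$ rate and its limit law. Mukherjee,
Banerjee and Ritov \cite{MBR} let $p$ grow. Their main theorem is an
exponential tail bound for $\|\hat\beta_n-\beta^0\|$ when $p/n\to0$, and it is
the subject of this paper.

\medskip\noindent
{\bf Proofs through empirical risk minimization:}
Write $\eta(x)=\P(Y=1\mid X=x)$. The median condition gives $\eta(x)\ge1/2$
where $x^\top\beta^0\ge0$, and $\eta(x)\le1/2$ elsewhere. Hence
\begin{equation}\label{bayes}
\E\big[Y\sgn(X^\top\beta^0)\mid X\big]=2\,|\eta(X)-\tfrac12| ,
\end{equation}
and $\hat\beta_n$ minimizes the empirical risk over a family of classifiers
that contains the Bayes rule. The proof in \cite{MBR} bounds the excess risk by
the general theorem of Massart and N\'ed\'elec \cite{MN}, and converts the
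result to $\ell_2$ error through a curvature inequality. This route rests on
Talagrand's inequality, peeling, and chaining for VC classes.

The lightest alternatives we know use the relative deviation inequalities of
Vapnik and Chervonenkis (\cite{VC}; see \cite[Section 5]{BBL}) or the shifted
processes of Zhivotovskiy and Hanneke \cite{ZH}. When written out, these still
need symmetrization by a ghost sample, randomization by signs, an exponential
inequality, and a bound on the growth function of halfspaces. Recently Hanneke,
Wang and Xu \cite{HWX} removed the logarithm from the Massart--N\'ed\'elec
bound under Tsybakov noise, by applying a localized uniform Bernstein
inequality at each noise level and then peeling.

\medskip\noindent
{\bf Connections to sample compression:}
Our argument descends from an older idea. A classifier that is determined by a
few observations can be tested on the others, and a union bound pays for the
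choice of those few. This is the compression argument of Littlestone and
Warmuth \cite{LW}; Gottlieb and Kontorovich \cite{GK} combine it with
Bernstein's inequality. The closest precedent is
Devroye, Gy\"orfi and Lugosi \cite[Section 4.5]{DGL}. They assume that $X$ has
a density and bound the risk of a minimizer selected from the hyperplanes
through $p$ data points.

That argument does not apply as it stands, because the theorem concerns an
arbitrary maximizer, which need not be determined by few observations. We add
two things. First, the directions close to $\beta^0$ form a convex cone, so a
cell that leaves the cone has a vertex outside it. Second, a small shift of the
strict inequalities defining the cell gives its vertices exactly the same score
as its other points, whatever the distribution of $X$.

\medskip\noindent
{\bf Major findings:}
Section \ref{sec:results} states one probability inequality,
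Proposition \ref{key}. Its proof uses Markov's inequality, a union bound, and
the fact that a convex function on a polytope is maximized at a vertex.
Section \ref{sec:slow} deduces the theorem of \cite{MBR} by choosing the
parameters. The complete proof occupies Sections \ref{pf:key} and
\ref{pf:main}. Section \ref{sec:fast} contains two supplements that this proof
does not need: the bound for $p\gg n$, and a short proof of the minimax lower
bounds of \cite{MBR}. Section \ref{sec:disc} discusses the scope of the method.

\section{Concentration and minimax bounds}\label{sec:results}

We work under the two assumptions of \cite{MBR}.

\begin{assumption}[Transition condition]\label{A1}
For some $t^*\in(0,1/2)$ and a bounded sequence $C_n\ge0$,
\[
\P\big(|\eta(X)-\tfrac12|\le t\big)\le C_nt\qquad(0\le t\le t^*).
\]
\end{assumption}

\begin{assumption}[Wedge condition]\label{A2}
For some constant $c_1>0$ and every unit vector $\beta$,
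\[
\P\big(\sgn(X^\top\beta)\ne\sgn(X^\top\beta^0)\big)\ge c_1\|\beta-\beta^0\| .
\]
\end{assumption}

\noindent
{\bf Discussion of the assumptions:}
The first is a form of the low noise condition of \cite{MT,T04}. The second
says that a distant direction disagrees with $\beta^0$ on a set of substantial
probability. Nothing else is required of $X$. In particular it may have atoms,
and the sample need not be in general position.

\begin{proposition}\label{key}
Let Assumptions \ref{A1} and \ref{A2} hold. Fix $T\subseteq\{1,\dots,p\}$ of
size $m$ with $1\le m\le n$, and numbers $0<t\le t^*$, $0<r\le\sqrt2$ and
$u\in\R$. The probability that some unit vector $\beta$ supported in $T$
satisfies
\[
\|\beta-\beta^0\|>r\quad\text{and}\quad S_n(\beta)-S_n(\beta^0)\ge2u
\]
is at most
\[
(30n/m)^m\exp\{-n(tu+c_1rt^2-2C_nt^3)\}.
\]
\end{proposition}

For the main theorem only $T=\{1,\dots,p\}$ and $u=0$ are needed. To state the
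rates, put for $x>0$
\[
\tau(x)=t^*\wedge(x/C_n)^{1/3},\qquad
\rho(x)=\frac{x}{\tau(x)^2}=(C_n^2x)^{1/3}\vee\frac{x}{(t^*)^2}.
\]
When $C_n=0$, expressions involving $C_n$ are read as limits.

\subsection{Rate of convergence when $p/n\to0$}\label{sec:slow}

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $p\le n$.
\begin{enumerate}
\item[(a)] For each $y>0$, with probability at least $1-e^{-y}$, every unit
vector $\beta$ with $S_n(\beta)\ge S_n(\beta^0)$ satisfies
\[
\|\beta-\beta^0\|\le\frac5{c_1}\,\rho\Big(\frac{p\log(30n/p)+y}{n}\Big).
\]
\item[(b)] Suppose that $n/p\ge30\vee C_n^4$, and set
\[
r_n=\Big(\frac{n}{p\sqrt{C_n}\log(n/(pC_n^2))}\Big)^{1/3}\wedge
\Big(\frac{n}{p\log(n/p)}\Big)^{1/2},\qquad
a_n=\frac{r_n}{\sqrt{C_n}}\wedge r_n^2 .
\]
Then, with $K=16/(c_1(t^*)^2)$, every maximum score estimator satisfies
\[
\P\big(a_n\|\hat\beta_n-\beta^0\|\ge Ky\big)\le e^{-y}\quad(y\ge1),
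\qquad
\E\big[a_n\|\hat\beta_n-\beta^0\|\big]\le2K .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is the rate theorem of \cite[Section 2.1]{MBR}, with $e^{-y}$ in place
of $2e^{-y}$. Since $K$ depends only on $c_1$ and $t^*$, both bounds are uniform
over the models satisfying the assumptions. The condition on $n/p$ holds for all
large $n$, because $p/n\to0$ and $C_n$ is bounded. Any of the finitely many
earlier $n$ at which $r_n$ is defined can be included by enlarging $K$, as the
error never exceeds $2$. Part (a) is stronger: in it $y$ is added to the
complexity term, whereas in (b) it multiplies the rate.
\end{remark}

\subsection{Rate of convergence when $p\gg n$}\label{sec:fast}

Fix a largest model size $L$. For $1\le m\le L$, let $\hat\beta_m$ maximize
$S_n$ among unit vectors with at most $m$ nonzero coordinates, and let $\hat m$
maximize $S_n(\hat\beta_m)-\pen(m)$. Put
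\[
V_m=m\log(ep/m),\qquad
\phi(x)=\frac{x}{\tau(x)}=(\sqrt{C_n}\,x)^{2/3}\vee\frac{x}{t^*}.
\]

\begin{theorem}\label{sparse}
Let Assumptions \ref{A1} and \ref{A2} hold, and let
$\|\beta^0\|_0\le s_0\le L\le n\le p$. Take $\pen(m)=6\phi(w_m)$ for any numbers
$w_m\ge6V_m/n$. Then for each $y>0$, with probability at least $1-e^{-y}$,
\[
\|\hat\beta_{\hat m}-\beta^0\|\le\frac9{c_1}\,\rho\Big(w_{s_0}+\frac yn\Big).
\]
\end{theorem}

\begin{remark}
The penalty $\pen(m)=K'e_m$ of \cite[Section 2.2]{MBR} has $e_m$ equal to
$(\sqrt{C_n}V_m/n)^{2/3}\vee(V_m/n)$ with an extra logarithm in each term. If
$p\ge3$, $C_n\le1$ and $L\le n/(4\log p)$, as in the proof given there, these
logarithms are at least $\log2$. That penalty is therefore covered once $K'$ is
large in terms of $t^*$. Since $\rho=\sqrt{C_n\phi}\vee(\phi/t^*)$ and
$\rho(x)/x$ is nonincreasing, the bound is then at most a constant times
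$(\sqrt{C_ne_{s_0}}\vee e_{s_0})(1+s_ny)$, where $s_n=1/(nw_{s_0})\to0$. This is
the rate in \cite{MBR}.

The choice $w_m=6V_m/n$ does better and gives the rate $\rho(V_{s_0}/n)$. The
gain arises because the logarithms counting supports and counting vertices are
added. The same effect appears in the excess risk bounds of Chen and Lee
\cite{CL} for a prescribed model size.
\end{remark}

The last result shows that $\rho(V_{s_0}/n)$ cannot be improved.

\begin{theorem}[Minimax lower bound]\label{lower}
Let $2\le s\le p$, $V_s\le n$, $C_n\le\bar C$ and $c_1\le1/\pi$. There is a
constant $K_0>0$, depending only on $t^*$ and $\bar C$, such that every estimator
$\tilde\beta$ satisfies
\[
\sup\E\|\tilde\beta-\beta^0\|\ge
K_0\Big\{\Big(\frac{C_n^2V_s}{n}\Big)^{1/3}\vee\frac{V_s}{n}\Big\}.
\]
The supremum is over models with $\|\beta^0\|_0\le s$ that satisfy Assumptions
\ref{A1} and \ref{A2}.
\end{theorem}

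\begin{remark}
By Jensen's inequality, the cases $s=p$ (where $V_p=p$) and $s=s_0$ give the two
lower bounds of \cite{MBR} for the squared error. The condition $c_1\le1/\pi$
admits the Gaussian design, which is also the design used there.
\end{remark}

\section{Concluding Discussion}\label{sec:disc}

\subsection{What the argument uses}
The proof never passes through the excess risk of $\hat\beta_n$. It works with
the angle to $\beta^0$, whose small sublevel sets are convex, while those of the
excess risk need not be. The method is thus specific to linear classifiers and
to estimation of the direction. Assumption \ref{A1} enters at a single value of
$t$. Without it, Proposition \ref{key} holds with
$2t^2\,\P(|\eta(X)-\frac12|\le t)$ in place of $2C_nt^3$, by the same proof.

\subsection{What it leaves out}
Counting vertices costs a factor $\log(n/p)$, which remains in Theorem
\ref{main} as it does in \cite{MBR}. For constant $C_n$ it can be removed by the
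deeper result of \cite{HWX}. We have not treated the random grid estimator or
the multinomial model of \cite{MBR}.

\section{Proofs}

\subsection{Proof of Proposition \ref{key}}\label{pf:key}

For $b\in\R^p$ define
\[
D_i(b)=\tfrac12Y_i\{\sgn(X_i^\top b)-\sgn(X_i^\top\beta^0)\},\qquad
f(b)=(1-r^2/2)\|b\|-b^\top\beta^0 .
\]
Then $\sum_iD_i(b)=\frac n2\{S_n(b)-S_n(\beta^0)\}$. Call $b$ \emph{far} if
$f(b)>0$. This means that $b\ne0$ and $\big\|b/\|b\|-\beta^0\big\|>r$. The
function $f$ is convex, because $r\le\sqrt2$. Put $\kappa=t^2(c_1r-2C_nt)$.

\medskip\noindent
{\bf Step 1: A fixed far vector.}
This step is the usual low noise calculation \cite{T04,MBR}. Let $b$ be far, and
let $W$ be the event $\sgn(X_1^\top b)\ne\sgn(X_1^\top\beta^0)$. Assumption
\ref{A2} gives $c_1r\le\P(W)\le1$. Since
$D_1(b)=-Y_1\sgn(X_1^\top\beta^0)\one_W$, we have $\E D_1(b)^2=\P(W)$. By
\eqref{bayes} and Assumption \ref{A1},
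\[
\E D_1(b)=-2\,\E\big[|\eta(X_1)-\tfrac12|\,\one_W\big]\le-2t\{\P(W)-C_nt\}.
\]
As $e^z\le1+z+z^2$ for $|z|\le1$, it follows that
\begin{equation}\label{mgf}
\E e^{tD_1(b)}\le1-t^2\{\P(W)-2C_nt\}\le e^{-\kappa}.
\end{equation}
Also $t+\kappa\le t+t^2<1$.

\medskip\noindent
{\bf Step 2: Passing to a vertex.}
Let $\R^T$ be the space of vectors supported in $T$. For an integer $k\ge1$,
consider the following $2n+2m$ equations in $b\in\R^T$:
\[
X_i^\top b=0,\quad X_i^\top b=-1/k\quad(1\le i\le n),\qquad
b_j=1,\quad b_j=-1\quad(j\in T).
\]
For each choice $J$ of $m$ entries of this list, let $v_{J,k}$ be their common
solution if it exists and is unique, and $0$ otherwise. Define the event
\[
B_{J,k}=\Big\{v_{J,k}\text{ is far and }\sum_iD_i(v_{J,k})\ge nu\Big\}.
\]
Suppose that a vector $\beta$ as in the proposition exists. For all large $k$,
it lies in the polytope of those $b\in\R^T$ with $\|b\|_\infty\le1$ and
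\[
X_i^\top b\ge0\ \text{ if }X_i^\top\beta\ge0,\qquad
X_i^\top b\le-1/k\ \text{ if }X_i^\top\beta<0 .
\]
Every point of this polytope has the same $D_1,\dots,D_n$ as $\beta$. The convex
function $f$ is maximized over the polytope at a vertex $v$, so
$f(v)\ge f(\beta)>0$. A vertex is the unique solution of $m$ of the constraints
taken with equality, so $v=v_{J,k}$ for some $J$. Hence $\bigcup_JB_{J,k}$
occurs for all large $k$.

\medskip\noindent
{\bf Step 3: The union bound.}
Fix $J$ and $k$, and let $I$ be the set of indices $i$ that appear in $J$, so
that $|I|\le m$. Condition on the observations in $I$. This fixes $v=v_{J,k}$,
and the other observations remain i.i.d. If $v$ is far, apply \eqref{mgf} for
$i\notin I$, and the trivial bound $e^{tD_i(v)}\le e^t\le e^{1-\kappa}$ for
$i\in I$. Markov's inequality gives
\[
\P(B_{J,k})\le e^{-ntu}\,e^{-\kappa(n-|I|)}\,e^{(1-\kappa)|I|}
\le e^{m-n(tu+\kappa)}.
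\]
There are $\binom{2n+2m}{m}\le(4en/m)^m$ choices of $J$, and $4e^2<30$. Thus
\[
\P\Big(\bigcup_JB_{J,k}\Big)\le(30n/m)^me^{-n(tu+\kappa)}
\]
for every $k$. Step 2 and Fatou's lemma complete the proof. \qed

\subsection{Proof of Theorem \ref{main}}\label{pf:main}

(a) Put $x=(p\log(30n/p)+y)/n$, $t=\tau(x)$ and $r=3\rho(x)/c_1$. If
$r>\sqrt2$, the asserted bound exceeds $2$ and there is nothing to prove.
Otherwise apply Proposition \ref{key} with $T=\{1,\dots,p\}$ and $u=0$. Since
$c_1rt^2=3x$ and $C_nt^3\le x$, the probability that some $\beta$ with
$S_n(\beta)\ge S_n(\beta^0)$ has $\|\beta-\beta^0\|>r$ is at most
$(30n/p)^pe^{-nx}=e^{-y}$.

(b) For $y\ge1$, the condition $n/p\ge30\vee C_n^4$ gives
\[
x\le\frac{3yp\log(n/p)}{n}\le\frac{6yp\log(n/(pC_n^2))}{n}.
\]
So $x\le3y/r_n^2$ and $(C_n^2x)^{1/3}\le(6y)^{1/3}\sqrt{C_n}/r_n$. Therefore
$a_n\rho(x)\le3y/(t^*)^2$, and the tail bound follows from (a). Integrating it
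bounds the expectation by $K(1+e^{-1})\le2K$. \qed

\subsection{Proof of Theorem \ref{sparse}}

Put $x=w_{s_0}+y/n$ and $r=6\rho(x)/c_1$. If $r>\sqrt2$, the asserted bound
again exceeds $2$, so assume $r\le\sqrt2$. On the event $\hat m=m$, comparison
with the model of size $s_0$ gives
\[
S_n(\hat\beta_m)-S_n(\beta^0)\ge\pen(m)-\pen(s_0)\ge2u,\qquad
u:=3\phi(w_m)-3\phi(x).
\]
Take $t=\tau(w_m+x)$. Then $C_nt^3\le w_m+x$. As $\tau$ is nondecreasing, we
also have $t\phi(w_m)\ge w_m$, $t\phi(x)\ge x$ and $t\rho(x)\ge\phi(x)$. Hence
\[
tu+c_1rt^2-2C_nt^3\ge3w_m-3t\phi(x)+6t\phi(x)-2(w_m+x)\ge w_m+x .
\]
Apply Proposition \ref{key} to each set $T$ of size $m$, and sum over $m$:
\[
\P\big(\|\hat\beta_{\hat m}-\beta^0\|>r\big)
\le\sum_{m=1}^L\binom pm\Big(\frac{30n}m\Big)^me^{-6V_m-y}\le e^{-y}.
\]
The last inequality holds because $n\le p$ and $60e\le e^6$ give
\[
\binom pm\Big(\frac{30n}{m}\Big)^m\le(30e)^m\Big(\frac pm\Big)^{2m}
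\le2^{-m}e^{6V_m}.\qquad\qed
\]

\subsection{Proof of Theorem \ref{lower}}

We use a standard testing argument (see \cite[Chapter 2]{T09}). As in
\cite{MBR}, the design is $X\sim N(0,I_p)$ and the alternatives are small
perturbations of the first basis vector $\mathbf e$. The calculation is shorter
here because $|\eta-\frac12|$ is the same under every alternative.

Fix $\bar t=(2t^*+1)/4\in(t^*,\frac12)$, and put
$h(x)=\bar t\wedge(|x^\top\mathbf e|/C_n)$. For a unit vector $\beta$, let
$P_\beta$ be the law of $(X,Y)$ with $\eta(x)=\frac12+h(x)\sgn(x^\top\beta)$. It
arises from a centered normal error whose variance is a suitable function of
$x$. Assumption \ref{A1} holds because $\P(|X^\top\mathbf e|\le C_nt)\le C_nt$.
Assumption \ref{A2} holds because a wedge of angle $\theta$ has probability
$\theta/\pi$.

Write $V=V_s$ and $q=s-1$. Choose $q$ disjoint blocks of size
$\lfloor(p-1)/q\rfloor$ in $\{2,\dots,p\}$. Let $\omega$ be a random unit vector
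with one entry $\pm q^{-1/2}$ in each block and zeros elsewhere. The blocks are
independent, and each is uniform over its $A=2\lfloor(p-1)/q\rfloor$
possibilities. Since $A\ge2\vee(p/s)$ and $s\le2q$, we have $V\le5q\log A$. Set
\[
\beta_\omega=\sqrt{1-\delta^2}\,\mathbf e+\delta\omega,\qquad
\delta=\gamma\{(C_n^2V/n)^{1/3}\vee V/n\},
\]
where the constant $\gamma\in(0,1)$ is small enough that $\delta\le1/2$.

For fixed $\omega$, the variables $X^\top\mathbf e$ and $Z=X^\top\omega$ are
independent standard normals. The signs of $X^\top\beta_\omega$ and
$X^\top\mathbf e$ can differ only if $|X^\top\mathbf e|\le2\delta|Z|$. Given
$Z$, this event has probability at most $2\delta|Z|$, and on it
$h(X)\le1\wedge(2\delta|Z|/C_n)$. So, for a constant $K_1$ depending only on
$t^*$,
\[
\chi^2(P_{\beta_\omega},P_{\mathbf e})
\le\E\Big[\frac{4h(X)^2}{\frac14-\bar t^{\,2}}\,
\one_{\{|X^\top\mathbf e|\le2\delta|Z|\}}\Big]
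\le K_1\Big(\delta\wedge\frac{\delta^3}{C_n^2}\Big)\le\frac{K_1\gamma V}{n}.
\]

Let $\mathsf P$ be the joint law of $\omega$ and a sample from
$P_{\beta_\omega}$. Let $\mathsf Q$ be the joint law of $\omega$ and an
independent sample from $P_{\mathbf e}$. Consider the event
$G=\{\|\tilde\beta-\beta_\omega\|<\delta/3\}$. For a given sample, any two
values of $\omega$ for which $G$ holds are within distance $2/3$. Each block on
which they differ adds at least $2/q$ to the squared distance, so they agree on
at least $3q/4$ blocks. With $N\sim\mathrm{Bin}(q,1/A)$, Markov's inequality for
$A^N$ gives
\[
\mathsf Q(G)\le\P(N\ge3q/4)\le(2-1/A)^qA^{-3q/4}\le A^{-q/7}\le e^{-V/35}.
\]
The third inequality uses $2-1/A\le A^{17/28}$, which holds for $A=2$ and for
$A\ge4$. By the Cauchy--Schwarz inequality,
\[
\mathsf P(G)^2\le\mathsf Q(G)\,(1+K_1\gamma V/n)^n\le e^{-V/35+K_1\gamma V}.
\]
Decrease $\gamma$ so that $K_1\gamma\le1/70$. As $V\ge2$, we get
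$\mathsf P(G)\le e^{-1/70}$. The risk averaged over $\omega$ is therefore at
least $(1-e^{-1/70})\delta/3$. \qed

\end{document}
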